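\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\rt}{\mathrm{rt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{Routing on spectral expanders via independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pebbles on the vertices of a graph are to be rearranged according to a given permutation, and in one round we may exchange the pebbles along the edges of a matching. Nenadov proved that $O(\log n/\log(d/\lambda))$ rounds suffice on any $(n,d,\lambda)$-graph with $d$ large and $\lambda<d/72$. We give a short proof of this theorem, for all $\lambda\le d/16$, in which the only result quoted without proof is the Expander Mixing Lemma. The method also gives a logarithmic bound under any fixed amount of vertex expansion, which answers a question of Nenadov.
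\end{abstract}

\section{Introduction}

Place a pebble on every vertex of a connected graph $G$, and let $\pi$ be a permutation of $V(G)$. We wish to bring the pebble which starts at $v$ to $\pi(v)$, for all $v$, by a sequence of \emph{rounds}. A round picks a matching of $G$ and exchanges the two pebbles on each of its edges. The \emph{routing number} $\rt(G)$, defined by Alon, Chung, and Graham \cite{acg}, is the least number of rounds which is enough for every $\pi$.

This note concerns \emph{$(n,d,\lambda)$-graphs}, that is, $d$-regular graphs on $n$ vertices ($d\ge1$) whose adjacency eigenvalues, apart from the largest one, are at most $\lambda$ in absolute value. For vertex sets $S$ and $T$, let $e(S,T)$ be the number of adjacent pairs in $S\times T$. The Expander Mixing Lemma (see \cite[Lemma 2.5]{hlw}) says that in an $(n,d,\lambda)$-graph
\begin{equation}\label{eq:mixing}
  \bigl|e(S,T)-d|S||T|/n\bigr|\le\lambda\sqrt{|S||T|}.
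\end{equation}
Note also that $\lambda\ge1$, since a vector with entries $1$ and $-1$ at the ends of an edge, and $0$ elsewhere, has Rayleigh quotient $-1$.

Alon, Chung, and Graham \cite{acg} bounded the routing number of such graphs by $O\bigl(\frac{d^2}{(d-\lambda)^2}\log^2n\bigr)$, and Horn and Purcilly \cite{hp} obtained a constant bound when $d\ge n^{\Omega(1)}$ and $\lambda=O(\sqrt d)$. Nenadov \cite{nenadov} then proved that $\rt(G)=O(\log n/\log(d/\lambda))$ whenever $d$ is sufficiently large and $\lambda<d/72$. We give a simpler proof of his theorem, under a slightly weaker hypothesis.

\begin{theorem}\label{thm:main}
Every $(n,d,\lambda)$-graph $G$ with $\lambda\le d/16$ satisfies
\[
  \rt(G)\le\frac{1400\log n}{\log(d/\lambda)}.
\]
\end{theorem}

As in \cite{acg,nenadov}, the task is to exchange given pairs of pebbles along short walks which never use the same vertex at about the same time. The proof in \cite{nenadov} first splits the graph using the Lov\'asz Local Lemma. It then builds the walks one at a time by growing and pruning trees, while keeping each time step in a safe state of a nonblocking network of Feldman, Friedman, and Pippenger \cite{ffp}. We need no splitting and no invariant. Each pair chooses a walk and one of $48$ batches in which to use it, and a single application of a theorem of Haxell makes all these choices at once. Its hypothesis holds because a set of walks cannot block many pairs in the batch which it uses least. Haxell's theorem has a two-paragraph proof, which we include.

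\section{Independent transversals and free walks}

We need two lemmas. Given a graph whose vertices are divided into classes, an \emph{independent transversal} is an independent set with exactly one vertex in each class. The first lemma and its proof are due to Haxell \cite{haxell95,haxell11}.

\begin{lemma}\label{lem:haxell}
Let $H$ be a finite graph whose vertex set is the disjoint union of classes $U_1,\dots,U_m$. Suppose that for every non-empty $I\subseteq\{1,\dots,m\}$ and every $Z\subseteq V(H)$ with $|Z|<2|I|$, some vertex of $\bigcup_{i\in I}U_i$ has no neighbour in $Z$. Then $H$ has an independent transversal.
\end{lemma}

\begin{proof}
By induction on $m$, the classes $U_1,\dots,U_{m-1}$ have an independent transversal. Given any such transversal $T$, we pick vertices $z_1,z_2,\dots$, and write $Y_j$ for the set of neighbours of $z_j$ in $T$. With $Y=Y_1\cup\dots\cup Y_{j-1}$, we require that
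\begin{enumerate}[(a)]
  \item $z_j$ lies in $U_m$ or in the class of a vertex of $Y$, and
  \item $z_j$ has no neighbour in $Y\cup\{z_1,\dots,z_{j-1}\}$.
\end{enumerate}
We stop at the first $s$ with $Y_s=\emptyset$. Until then the sets $Y_j$ are non-empty and, by (b), disjoint. Thus (a) offers $|Y|+1$ classes while the set in (b) has at most $2|Y|$ vertices, so the next vertex can always be picked. Moreover, we stop with $s\le m$.

Choose $T$ and a run of this process so that $(|Y_1|,\dots,|Y_s|)$ is lexicographically smallest. If $z_s\in U_m$, then $T\cup\{z_s\}$ is the required transversal. Otherwise $z_s$ lies in the class of some $y\in Y_j$ with $j<s$, and replacing $y$ by $z_s$ turns $T$ into another independent transversal $T'$ of $U_1,\dots,U_{m-1}$. By (b), the replacement leaves $Y_1,\dots,Y_{j-1}$ unchanged and turns $Y_j$ into $Y_j\setminus\{y\}$. So $z_1,\dots,z_j$ begins a run for $T'$, and any completion of this run contradicts minimality.
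\end{proof}

We allow \emph{walks} to pause, so consecutive vertices of a walk are equal or adjacent. Given sets $F_0,\dots,F_k$ of forbidden vertices, a walk $x_0,x_1,\dots$ is \emph{free} if $x_t\notin F_t$ for each of its terms. The second lemma is the only place where expansion is used.

\begin{lemma}\label{lem:free}
Let $G$ be an $(n,d,\lambda)$-graph with $D=d/\lambda\ge16$, let $k=\lceil\log_Dn\rceil$, and let $F_0,\dots,F_k\subseteq V(G)$ each have size at most $f\le n/8$. Then there is a set $B$ of at most $2f$ vertices such that any $u,v\notin B$ are the first vertices of free walks $x_0,\dots,x_k$ and $y_0,\dots,y_k$ with $x_ky_k\in E(G)$.
\end{lemma}

\begin{proof}
Let $Y^*$ denote the set of vertices with at least $d/2$ neighbours in a set $Y$. If $|Y|\le n/4$, then \eqref{eq:mixing} gives $d|Y^*|/2\le e(Y^*,Y)\le d|Y^*|/4+\lambda\sqrt{|Y^*||Y|}$, and hence
\begin{equation}\label{eq:shrink}
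  |Y^*|\le16|Y|/D^2\le|Y|/D.
\end{equation}
Put $B_k=F_k$ and $B_t=F_t\cup B_{t+1}^*$ for $t=k-1,\dots,0$. By \eqref{eq:shrink} and downward induction, $|B_t|\le2f\le n/4$ for all $t$. We take $B=B_0$.

Given $u\notin B$, let $R_0=\{u\}$, and let $R_{t+1}$ consist of the vertices outside $B_{t+1}$ with a neighbour in $R_t$. Each vertex of $R_k$ ends a free walk from $u$. A vertex of $R_t$ is not in $B_t$, so more than half of its neighbours lie outside $B_{t+1}$. This shows that $R_t\subseteq R_{t+1}^*$. Hence $|R_k|>n/4$, as otherwise $k$ applications of \eqref{eq:shrink} would give $|R_0|\le n/(4D^k)<1$. The same holds for $v$, and by \eqref{eq:mixing} there is an edge between any two sets of size greater than $n/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{definition}
Fix $k\in\mathbb N$. A \emph{plan} for a pair of distinct vertices $u,v$ is a walk
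\[
  u=x_0,\;x_1,\;\dots,\;x_k,\;y_k,\;\dots,\;y_1,\;y_0=v.
\]
It \emph{visits} $x_t$ and $y_t$ at \emph{time} $t$. Two plans \emph{collide} if they visit a common vertex at times which differ by at most one.
\end{definition}

\begin{lemma}\label{lem:swap}
Suppose that some disjoint pairs of vertices have plans, no two of which collide. Then in $6k+1$ rounds we can exchange the two pebbles of every pair, with all other pebbles ending where they started.
\end{lemma}

\begin{proof}
Say that a pair has \emph{met} once its two pebbles have occupied adjacent vertices. We first describe a schedule $S$ of $2k$ rounds in which every pair meets. As long as it has not met, a pair swaps along $x_{t-1}x_t$ in round $2t-1$ and along $y_{t-1}y_t$ in round $2t$, doing nothing at a pause. In these two rounds a pair involves only vertices which it visits at times $t-1$ and $t$. So the chosen edges form a matching, and a pair which has not met is not disturbed by other pairs. Nor do its own two pebbles displace each other, as they are not adjacent. They therefore follow the plan towards $x_k$ and $y_k$, and meet by the end of round $2k$.

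Now insert an extra round before each round of $S$ and after the last one, which exchanges the pebbles of those pairs that have just met for the first time. The only effect is that the two pebbles of each pair trade the remainder of their trajectories. Hence running the $2k$ matchings of $S$ in reverse order afterwards takes each of them to the starting vertex of its partner, and takes every other pebble back to its own starting vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=d/\lambda$ and $k=\lceil\log_Dn\rceil$. As $D\le d<n$, we have $k\le2\log_Dn$. Every permutation is a product of two involutions, because the cycle $x\mapsto x+1$ on $\mathbb Z_m$ is the composition of $x\mapsto-x$ and $x\mapsto1-x$. Since $2\cdot48(6k+1)\le1400\log_Dn$, it is enough to route an involution in $48(6k+1)$ rounds. Its transpositions form a set of at most $n/2$ disjoint pairs.

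Define a graph $H$ with one class for each of these pairs. The class consists of all plans for the pair, each taken in $48$ colours. Two vertices of $H$ are adjacent if they have the same colour and collide. If $H$ has an independent transversal, then we are done by applying Lemma \ref{lem:swap} to one colour after another.

It remains to check the hypothesis of Lemma \ref{lem:haxell}. Let $I$ be a non-empty set of pairs and let $Z$ be a set of fewer than $2|I|$ coloured plans. Some colour $c$ appears on at most $|I|/24$ members of $Z$. Let $F_t$ be the set of vertices which these members visit at times $t-1$, $t$ or $t+1$, so that
\[
  |F_t|\le6\cdot|I|/24=|I|/4\le n/8.
\]
Lemma \ref{lem:free} with $f=|I|/4$ gives a set $B$ of at most $|I|/2$ vertices. The pairs in $I$ are disjoint, so one of them avoids $B$. The two free walks for this pair form a plan which, taken in colour $c$, has no neighbour in $Z$.
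\end{proof}

\section{Concluding remarks}

The reduction to involutions and the device of running a schedule backwards come from \cite{acg}, and both are used in \cite{nenadov}. Making pebbles meet by means of matchings is the subject of \cite{bst}. The sets $B_t$ imitate the way in which Leighton and Maggs \cite{lm} propagate faults backwards through a multibutterfly. Theorems of Haxell type are an established tool for linking prescribed pairs in expanders, see for instance \cite{bhhs,bm,muyesser}. Those applications use hypergraph matchings, and treat the blocking paths as a single forbidden set, whose size grows with the length of the paths. Lemma \ref{lem:haxell} lets us keep a separate forbidden set for each time, and this is why linearly many pairs can be handled together. Unlike \cite{nenadov}, we make no claim that the routing can be found in polynomial time.

Nenadov \cite[Section 4]{nenadov} asked whether $\rt(G)=O_{d,\eps}(\log n)$ for every $d$-regular graph with Cheeger constant at least $\eps$, that is, with at least $\eps|X|$ edges leaving each set $X$ of at most $n/2$ vertices. Using more colours and a substitute for Lemma \ref{lem:free}, we obtain a positive answer which does not even require regularity. Write $N[X]$ for the set of vertices which lie in $X$ or have a neighbour in $X$. The repeated halving in the proof below is a known trick, used for example in \cite{bm}.

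\begin{theorem}\label{thm:vertex}
Let $0<h\le1$, and let $G$ be a graph on $n\ge2$ vertices in which $|N[X]|\ge(1+h)|X|$ whenever $|X|\le n/2$. Then $\rt(G)=O(h^{-2}\log n)$.
\end{theorem}

\begin{proof}
Let $a=\lceil2/h\rceil$ and $b=\lceil\log_2n\rceil$. We repeat the argument of Section \ref{sec:proof} with $k=2ab$ and $r=\lceil48/h\rceil$ colours, aiming for $2r(6k+1)$ rounds in total. Putting $q=|I|/2\le n/4$, we now have $|F_t|\le12|I|/r\le hq/2$. Let $R_t(X)$ be the set of last vertices of free walks $x_0,\dots,x_t$ with $x_0\in X$, and call a vertex $u$ \emph{bad} if $|R_k(\{u\})|<n/2$. As $G$ is connected, two sets of size at least $n/2$ intersect or are joined by an edge. So a pair with no bad vertex has a plan made of two free walks, and it suffices to show that fewer than $|I|$ vertices are bad.

Every set $R$ with $|R|\ge q$ satisfies
\[
  |N[R]\setminus F_t|\ge\min\{(1+h/2)|R|,\;n/2\}.
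\]
This is immediate if $|R|\le n/2$. Otherwise $C=V(G)\setminus N[R]$ has $N[C]\cap R=\emptyset$, so $(1+h)|C|\le n/2$ and $|N[R]|\ge n/2+hn/4$, which is enough. Since $(1+h/2)^a\ge2$, it follows that
\begin{equation}\label{eq:double}
  |R_t(X)|\ge q\quad\text{implies}\quad|R_{t+a}(X)|\ge\min\{2|R_t(X)|,\;n/2\}\ge2q.
\end{equation}
In that case, if we split $X$ into two halves as evenly as possible, one of the halves $X'$ has $|R_{t+a}(X')|\ge q$. Now let $X$ be any set of $|I|=2q$ vertices, so that $|R_0(X)|\ge q$. After $b$ halvings we are left with a single vertex $u\in X$ such that $|R_{ab}(\{u\})|\ge q$, and $b$ further applications of \eqref{eq:double} give $|R_k(\{u\})|\ge n/2$. Thus $X$ contains a vertex which is not bad.
\end{proof}

A $d$-regular graph with Cheeger constant at least $\eps$ satisfies the hypothesis with $h=\eps/d$, so its routing number is $O((d/\eps)^2\log n)$. An $(n,d,\lambda)$-graph has Cheeger constant at least $(d-\lambda)/2$ (see \cite[Theorem 2.4]{hlw}), so the bound of Alon, Chung, and Graham improves to $O\bigl(\frac{d^2}{(d-\lambda)^2}\log n\bigr)$ for every $\lambda<d$. We do not know whether $h^{-2}$ can be replaced by $h^{-1}$ in Theorem \ref{thm:vertex}.

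\end{document}
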